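# A short proof of the Carlsson–Nekrasov–Okounkov vertex operator formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsson, Nekrasov and Okounkov expressed the universal ideal sheaf and the Ext bundle on Hilbert schemes of points in $\mathbb C^2$ through vertex operators in equivariant $K$-theory. We give a short proof. It rests on one partial fraction expansion, whose coefficients need only be nonzero, and on the independence of eigenvectors with distinct eigenvalues. The only results assumed are the existence of Macdonald polynomials and its first consequences.

## 1. The theorem

### Notation

Let $\mathbb K=\mathbb Q(q^{1/2},t^{1/2})$. Let $\Lambda=\mathbb K[p_1,p_2,\dots]$ be the ring of symmetric functions, $\widehat\Lambda$ its completion by degree, and $L_0$ the degree operator. Put
$$M=(1-q)(1-t),\qquad s=\sqrt{qt}.$$
A bar inverts $q^{1/2}$ and $t^{1/2}$ and fixes each $p_k$.

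We use plethystic notation. The map $f\mapsto f[A]$ is the $\mathbb K$-algebra map sending $p_k$ to the expression $A$ with every variable raised to the $k$-th power, and $p_k[X]=p_k$. For example, $p_k[-1]=-1$. Write
$$\Omega[A]=\exp\sum_{k\ge1}\frac{p_k[A]}k,\qquad \tau f=f[X+1].$$

Identify the cell in row $i$ and column $j$ of a Young diagram with the monomial $q^{j-1}t^{i-1}$, and set
$$x_\mu=1-M\sum_{\chi\in\mu}\chi .$$
The $x_\mu$ are pairwise distinct.

Let $P_\mu$ be the Macdonald function with parameters $(q,t^{-1})$. The modified Macdonald polynomial $H_\mu$ is the multiple of $P_\mu[X/(1-t^{-1})]$ with $H_\mu[1]=1$. This standard normalization agrees with that of [CNO]; see Section 5. Define
$$\nabla H_\mu=\Big(\prod_{\chi\in\mu}(-\chi)\Big)H_\mu .$$
The Hermitian form of [CNO] is antilinear in its first argument and is given by
$$\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}\,z_\lambda\,p_\lambda[M/s],$$
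where $z_\lambda$ is the order of the centralizer of a permutation of cycle type $\lambda$.

### The two operators

The results of [CNO] are stated through the Bridgeland–King–Reid–Haiman identification of the localized equivariant $K$-theory of $\bigsqcup_n\mathrm{Hilb}_n(\mathbb C^2)$ with $\Lambda$. It sends the skyscraper sheaf at the monomial ideal $I_\mu$ to $H_\mu$. We first write their two operators in this basis.

The ideal $I_\mu$ has character $x_\mu/M$, so $[I_\mu]=x_\mu[\mathcal O]$ in the equivariant $K$-theory of $\mathbb C^2$. The *universal sheaf operator* $\mathsf V$ sends $H_\mu$ to the Frobenius character of $\bigoplus_{k\ge0}I_\mu^{\boxtimes k}$. By Schur–Weyl duality and the Cauchy identity for Schur functions, this means
$$\mathsf VH_\mu=\Omega[x_\mu X/M].\tag{1}$$

The Ext bundle has fibre $\mathsf E(I,J)=\chi_{\mathbb C^2}(\mathcal O)-\chi_{\mathbb C^2}(I,J)$. Its character at $(I_\lambda,I_\mu)$ is therefore $(1-\bar x_\lambda x_\mu)/M$. The *Ext operator* $\mathsf W(m)$ is given by
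$$\langle H_\lambda,\mathsf W(m)H_\mu\rangle=\sum_k(-m)^k\operatorname{ch}{\textstyle\bigwedge^k}\mathsf E(I_\lambda,I_\mu)=\Omega\big[m(\bar x_\lambda x_\mu-1)/M\big].\tag{2}$$

This is the Fourier–Mukai operator with kernel $\sum_k(-m)^k\bigwedge^k\mathsf E$, acting from the second factor to the first. It is twisted by the square root $s^n$ of the canonical bundle of the target $\mathrm{Hilb}_n$. That twist is implicit in the formulas of [CNO]; omitting it multiplies $\mathsf W(m)$ on the left by $s^{-L_0}$.

**Theorem** ([CNO, Theorem 2 and Corollary 1]). *For every $g\in\Lambda$,*
$$\mathsf Vg=\nabla\big(\Omega[-X/M]\;g[X+1]\big),\tag{A}$$
$$\mathsf W(m)g=\Omega\big[(s-m/s)X/M\big]\;g\big[mX/s+1-m\big].\tag{B}$$

In the notation of [CNO], $\nabla=(-1)^{L_0}\mathsf T$, the operator $e^{\phi_+(z)}$ is multiplication by $\Omega[-zX/M]$, and $e^{\phi_-(z)}g=g[X+s/z]$. So (A) and (B) are exactly their formulas
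$$\mathsf V=(-1)^{L_0}\mathsf T\,e^{\phi_+(1)}e^{\phi_-(s)},\qquad 
\mathsf W(m)=\Big(\frac ms\Big)^{L_0}e^{\phi_+(1)-\phi_+(qt/m)}\,e^{\phi_-(s)-\phi_-(s/m)} .$$

### Previous proofs

Formula (B) is the $K$-theoretic form of the theorem of Carlsson and Okounkov [CO]. An equivalent formula was announced in [AFHKSY]. The difficulty lies in (A), which is also known as Tesler's identity. The proofs known to us are the following.

* Garsia, Haiman and Tesler [GHT, Theorem I.2] proved (A) first. They use Macdonald's degree-one Pieri rules and a theorem that $\Lambda$ is generated from $1$ by two operators.
* Carlsson, Nekrasov and Okounkov [CNO] take the limit $N\to\infty$ of the Macdonald–Mehta–Cherednik identity for $GL(N)$ [Ch].
* Romero and Wen [RW], guided by ideas of Mellit, prove a wreath analogue by a method that also applies to (A). They avoid Pieri rules by letting higher Macdonald operators act on the span of the series (1).
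* Bourgine, Cassia and Stoyan [BCS, §4.1.3] use exchange relations with the quantum toroidal $\mathfrak{gl}_1$ algebra, including its higher commuting operators. They show that the two sides of (A) obey the same recursion, which reduces the identity to $\mu=\varnothing$. This is the proof closest to ours.

Neguţ [N] studies the universal sheaf operator in arbitrary rank through its commutation with an algebra action.

### What is new

The theorem is not new. Our contribution is the invariant-subspace proof of (A) in Section 3.

We never compare the coefficients of two recursions. We show only that the series (1) lie in the image of the right side of (A). The eigenvalues of a single operator, the adjoint of multiplication by $p_1$, then identify them.

As a result, the proof needs no explicit Pieri coefficients, generation theorem, higher Macdonald operators, toroidal or double affine Hecke algebra, or integral identity. Nor does it assume the norm, evaluation or reciprocity formulas.

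The operators $D_k$ and the elementary commutation relations used below come from [GHT]; see also [GM]. Acting on the span of the series (1) appears in [RW, BCS]. The deduction of (B) from (A) follows [CNO].

## 2. The Macdonald operator

Define a nondegenerate symmetric *bilinear* form by
$$(p_\lambda,p_\mu)=\delta_{\lambda\mu}\,z_\lambda\,p_\lambda[-M].$$
It also pairs $\widehat\Lambda$ with $\Lambda$. A star denotes the adjoint for this form. Since $p_k^*=-k\,p_k[M]\,\partial/\partial p_k$, we have
$$(\Omega[AX]f,\;g)=(f,\;g[X-MA]).\tag{3}$$
We write $\partial=\partial/\partial p_1$, so that $p_1^*=-M\partial$.

Define operators $D_k$ of degree $k$ on $\Lambda$ by
$$\sum_{k\in\mathbb Z}z^kD_kf=\Omega[-zX]\,f[X+M/z].\tag{4}$$
They satisfy
$$D_k^*=D_{-k},\qquad D_0p_1-p_1D_0=MD_1,\qquad \tau D_k=(D_k-D_{k-1})\tau .\tag{5}$$
The first relation is (3) applied to the multiplication and to the shift in (4). The second follows from $p_1[X+M/z]=p_1+M/z$, and the third from $\Omega[-z]=1-z$.

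**Lemma 1.** *Suppose that $\Omega[-zA]=c_0+\sum_ic_i/(1-a_iz)$, where the $a_i$ are monomials. Then*
$$(D_0f)[A]=c_0f[A]+\sum_ic_i\,f[A+Ma_i].$$

*Proof.* Let $h(w)=f[A+Mw]$, a polynomial in $w$. The constant term of $h(1/z)$ is $h(0)$. The constant term of $h(1/z)\sum_{k\ge0}a^kz^k$ is $h(a)$. ∎

We use three standard facts. Short proofs are given in Section 5, so that no work is hidden in them.

* **(F1)** $D_0H_\mu=x_\mu H_\mu$.
* **(F2)** $p_1H_\mu$ is a linear combination of the $H_{\mu+a}$, where $a$ runs over the addable cells of $\mu$.
* **(F3)** $\bar H_\mu[-X]$ is a scalar multiple of $H_\mu$.

The operator $D_0$ is self-adjoint and, by (F1), has distinct eigenvalues. So the $H_\mu$ are an orthogonal basis for $(\ ,\ )$, and $\nabla^*=\nabla$.

**Lemma 2.** *We have $\nabla p_1=D_1\nabla$ and $\nabla D_{-1}=-M\partial\,\nabla$.*

*Proof.* Write $p_1H_\mu=\sum_ad_aH_{\mu+a}$. Since $x_{\mu+a}-x_\mu=-Ma$, the second relation in (5) gives
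$$D_1H_\mu=\sum_a(-a)\,d_aH_{\mu+a}=\nabla p_1\nabla^{-1}H_\mu .$$
This is the first identity. The second is its adjoint. ∎

## 3. Proof of (A)

Take $g=H_\mu$ and pair both sides of (A) with $f\in\Lambda$. By (1) and (3), we must prove that the linear functionals
$$\mathrm{ev}_\mu(f)=f[-x_\mu]\qquad\text{and}\qquad\psi_\mu(f)=(\tau\nabla f,\ \tau H_\mu)$$
are equal. Let $U$ be the linear span of all the $\psi_\lambda$. Operators on $\Lambda$ act on functionals by composition. Clearly $\mathrm{ev}_\mu$ is an eigenvector of $p_1$ with eigenvalue $-x_\mu$.

**Step 1. $U$ is stable under $p_1$ and $D_0$.** By (5),
$$(\tau D_1f,\tau g)=\big((D_1-D_0)\tau f,\ \tau g\big)=\big(\tau f,\ (D_{-1}-D_0)\tau g\big)=-(\tau f,\tau D_0g).$$
Apply this once as written, using $\nabla p_1=D_1\nabla$. Then apply it with the arguments exchanged, using $\nabla D_0=D_0\nabla$. We get
$$\psi_\mu(p_1f)=-x_\mu\,\psi_\mu(f),\qquad \psi_\mu(D_0f)=-(\tau\nabla f,\ \tau D_1H_\mu).\tag{6}$$
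The second functional lies in $U$, because $D_1H_\mu$ is a linear combination of the $H_\lambda$.

**Step 2. $\mathrm{ev}_\varnothing=\psi_\varnothing$.** These functionals are $f\mapsto f[-1]$ and $f\mapsto(\nabla f)[1]$. Write $[z^0]$ for the constant term in $z$. By (4),
$$\big((D_0-D_{-1})f\big)[-1]=[z^0]\ (1-z)\,\Omega[z]\,f[-1+M/z]=f[-1],$$
$$(D_0g)[1]=[z^0]\ (1-z)\,g[1+M/z]=g[1]-M(\partial g)[1].$$
The first line says that $\mathrm{ev}_\varnothing$ is fixed by $D_0-D_{-1}$. Lemma 2 gives $\nabla(D_0-D_{-1})=(D_0+M\partial)\nabla$, so the second line says the same of $\psi_\varnothing$.

Their difference $\delta$ therefore satisfies
$$(x_\lambda-1)\,\delta(H_\lambda)=\delta(D_{-1}H_\lambda).$$
Now $\delta(1)=0$, the operator $D_{-1}$ lowers degree, and $x_\lambda\neq1$ for $\lambda\ne\varnothing$. So $\delta=0$ by induction on degree.

**Step 3. Every $\mathrm{ev}_\mu$ lies in $U$.** For $n\ge\ell(\mu)$, summing along rows gives
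$$x_\mu=t^n+(1-t)\sum_{i=1}^nq^{\mu_i}t^{i-1}=\sum_aa-qt\sum_rr,\tag{7}$$
where $a$ runs over the addable cells of $\mu$ and $r$ over its removable cells. The monomials $a$ and $qtr$ are all distinct, and there is one more addable cell than removable cell. Hence
$$\Omega[zx_\mu]=\frac{\prod_r(1-qtrz)}{\prod_a(1-az)}=\sum_a\frac{c_a}{1-az}\qquad\text{with every }c_a\ne0 .$$
Since $-x_\mu+Ma=-x_{\mu+a}$, Lemma 1 gives
$$\mathrm{ev}_\mu\circ D_0=\sum_ac_a\,\mathrm{ev}_{\mu+a}.$$

Suppose that $\mathrm{ev}_\mu\in U$. Then this sum lies in $U$ by Step 1. Its terms are eigenvectors of $p_1$ with distinct eigenvalues, and $U$ is stable under $p_1$, so each term lies in $U$. As $c_a\ne0$, each $\mathrm{ev}_{\mu+a}$ lies in $U$. Induction from Step 2 proves the claim.

**Step 4. Conclusion.** By (6), $U$ is spanned by the $\psi_\lambda$, on which $p_1$ acts by the distinct scalars $-x_\lambda$. The eigenvector $\mathrm{ev}_\mu\in U$ must therefore equal $c\,\psi_\mu$ for some scalar $c$. Evaluating at $f=1$ gives $1=c\,H_\mu[1]$, so $c=1$. ∎

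## 4. Proof of (B)

In degree $n$ we have $\langle f,g\rangle=s^{-n}(\bar f[-X],g)$. By (F3), the $H_\mu$ are therefore orthogonal for the Hermitian form as well. The eigenvalues of $\nabla$ are signed monomials, so $\nabla$ is unitary.

The Hermitian adjoint of $p_k$ is $k\,p_k[M/s]\,\partial/\partial p_k$, and $M/\bar M=s^2$. It follows that
$$\langle\Omega[AX/M]f,\ g\rangle=\langle f,\ g[X+s\bar A]\rangle,\qquad 
\langle\tau f,\ g\rangle=\langle f,\ \Omega[sX/M]\,g\rangle .\tag{8}$$

Put $u=m/s$. We compute
$$S=\langle\mathsf VH_\lambda,\ u^{L_0}\mathsf VH_\mu\rangle\in\mathbb K[[m]]$$
in two ways. All pairings are taken coefficientwise in $m$, so they involve only finite sums.

First, by (1) and (8),
$$S=\big\langle\Omega[x_\lambda X/M],\ \Omega[ux_\mu X/M]\big\rangle=\Omega[m\bar x_\lambda x_\mu/M].$$
By (2), this equals $\Omega[m/M]\,\langle H_\lambda,\mathsf W(m)H_\mu\rangle$. This equality is the factorization in [CNO, Theorem 1].

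Second, by (A), the unitarity of $\nabla$, and (8),
$$\begin{aligned}
S&=\big\langle\Omega[-X/M]\,\tau H_\lambda,\ \ \Omega[-uX/M]\,H_\mu[uX+1]\big\rangle\\
&=\big\langle\tau H_\lambda,\ \ \Omega[(m-uX)/M]\,H_\mu[uX+1-m]\big\rangle\\
&=\Omega[m/M]\ \big\langle H_\lambda,\ \ \Omega[(s-u)X/M]\,H_\mu[uX+1-m]\big\rangle .
\end{aligned}$$
Cancel $\Omega[m/M]$. Since $\lambda$ and $\mu$ are arbitrary, (B) follows. ∎

## 5. The standard facts

We use only the following properties of $P_\mu$. They are established together with its existence in [Mac, Chapter VI, §4].

1. In variables $y_1,\dots,y_n$, the $P_\mu$ with $\ell(\mu)\le n$ form a basis of the symmetric polynomials, and the other $P_\mu$ vanish.
2. For $\ell(\mu)\le n$, the polynomial $P_\mu$ is an eigenfunction, with eigenvalue $\sum_{i=1}^nq^{\mu_i}t^{i-n}$, of
$$\mathcal D_n=\sum_{i=1}^n\ \prod_{j\ne i}\frac{t^{-1}y_i-y_j}{y_i-y_j}\;T_i,$$
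where $T_i$ replaces $y_i$ by $qy_i$.
3. For $\ell(\mu)\le n$, we have $P_{\mu+(1^n)}=y_1\cdots y_nP_\mu$ in $n$ variables.
4. $\bar P_\mu=P_\mu$.

**Proof of (F1).** Apply Lemma 1 to $A=(1-t^{-1})(y_1+\dots+y_n)$. Here
$$\Omega[-zA]=\prod_i\frac{1-zy_i}{1-zy_i/t}
=t^n+\sum_i\frac{1-t}{1-zy_i/t}\prod_{j\ne i}\frac{y_i-ty_j}{y_i-y_j},$$
and $A+My_i/t=T_iA$. Thus
$$(D_0f)[A]=\big(t^n+(1-t)t^{n-1}\mathcal D_n\big)f[A].$$
Now $H_\mu[A]$ is a multiple of $P_\mu(y_1,\dots,y_n)$. By property 2 and (7), its eigenvalue is $x_\mu$. This holds for all large $n$, which proves (F1). ∎

**Proof of (F2).** We remove columns, in the manner of Stanley's treatment of Jack polynomials [St, §5]. Suppose that $P_\lambda$ occurs in $p_1P_\mu$, and let $n=\max(\ell(\lambda),\ell(\mu))$. We show that $\lambda\supset\mu$ by induction on $|\mu|$.

If $\ell(\mu)=n$, then in $n$ variables
$$p_1P_\mu=y_1\cdots y_n\;p_1P_{\mu-(1^n)}.$$
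Hence $\lambda=\nu+(1^n)$, where $P_\nu$ occurs in $p_1P_{\mu-(1^n)}$, and the induction hypothesis applies.

If $\ell(\mu)<n$, then $\ell(\lambda)=n$. By orthogonality, which uses only (F1), $P_\mu$ occurs in $\partial P_\lambda$. In $n-1$ variables, $\partial P_\lambda$ is the coefficient of $y_n^1$ in $P_\lambda(y_1,\dots,y_n)$. By property 3, this coefficient is
$$y_1\cdots y_{n-1}\,P_{\lambda-(1^n)}(y_1,\dots,y_{n-1}).$$
It equals $0$ if $\lambda_n>1$, and $P_{(\lambda_1,\dots,\lambda_{n-1})}$ if $\lambda_n=1$. By property 1, $\mu=(\lambda_1,\dots,\lambda_{n-1})$. ∎

**Proof of (F3).** By property 4, $\bar H_\mu[-X]$ is a multiple of
$$P_\mu[-X/(1-t)]=t^{-|\mu|}P_\mu[X/(1-t^{-1})].\qquad∎$$

**The normalization.** In [CNO], $H_\mu$ is defined as $t^{n(\mu)}J_\mu[X/(1-t^{-1});q,t^{-1}]$, where $J_\mu$ is Macdonald's integral form and $n(\mu)=\sum_i(i-1)\mu_i$. Its agreement with our definition is classical, and it also follows from what we have proved.

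Sections 2 and 3 use the condition $H_\mu[1]=1$, for $\mu\ne\varnothing$, only in the last sentence of Step 4. With any other scaling, that sentence shows $H_\mu[1]\neq0$. So our normalization is possible.

Write $H_\mu=k_\mu P_\mu[X/(1-t^{-1})]$. Taking $\lambda=\varnothing$ in (2) and using (B) gives the polynomial identity
$$H_\mu[1-m]=\prod_{\chi\in\mu}(1-m\chi).$$
Put $m=t^{-n}$ with $n=\ell(\mu)\ge1$. The left side becomes $k_\mu P_\mu(1,t^{-1},\dots,t^{1-n})$. Divide by the same identity for $\mu-(1^n)$ at the same value of $m$, where both sides are nonzero. Property 3 gives
$$\frac{k_\mu}{k_{\mu-(1^n)}}=t^{\binom n2}\prod_{i=1}^n\big(1-q^{\mu_i-1}t^{-(n-i+1)}\big).$$
By induction on the number of columns,
$$k_\mu=t^{n(\mu)}\prod_{\chi\in\mu}\big(1-q^{\mathrm{arm}(\chi)}t^{-\mathrm{leg}(\chi)-1}\big),$$
which is the normalization of [CNO].
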